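# Exact phase diagram and breakdown of chirality-polarized superradiance in a ring cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a box-trapped spin-1/2 Bose-Einstein condensate coupled to the two running-wave modes of a ring cavity by Laguerre-Gaussian pumps of charges $l_\pm$. Recent simulations for $(l_-,l_+)=(1,2)$ found that one mode always dominates, and attributed this to $l_+\neq l_-$. We determine the global mean-field ground states analytically in the Thomas-Fermi limit without pump light shifts. The solution covers every beam waist and every pair of distinct nonzero charges whose magnitudes differ by at most one. Below a critical pump strength the minority mode is exactly dark, and the chirality switches on a line obtained in closed form. This line ends where the chemical potential vanishes. Beyond the end point it opens into a two-mode phase that breaks rotational symmetry. We prove that both phases survive weak kinetic energy and light shifts, and that strong pumping populates both modes even with the full light shifts of the original proposal. For pairs such as $(1,4)$ the modes coexist at arbitrarily weak pumping. Unequal angular-momentum transfer is therefore not sufficient for chirality polarization.

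## I. Introduction

A quantum gas coupled to several cavity modes can develop superradiant order parameters that either coexist or exclude each other [1]. This competition has been analyzed in Landau and two-mode Dicke theories [2,3] and observed in crossed cavities [4]. In a ring cavity the competing modes run in opposite directions, so exclusion makes the emission chiral. Mean-field calculations for ring cavities have found competing spin spirals and density waves [5]. For spin-1 atoms they show a chiral phase near threshold that gives way to a two-mode phase [6].

Laguerre-Gaussian (LG) pumps add orbital angular momentum (OAM) as a control parameter. With classical Raman fields they generate spin-orbital-angular-momentum coupling [7] and can support angular stripes [8]. LG cavity modes can produce rotating supersolids in an annular condensate [9].

The work closest to ours is that of Liu, You, Tang, and Deng [10], who introduced the model studied here. Their imaginary-time simulations showed one dominant mode throughout the computed superradiant region for $(l_-,l_+)=(1,2)$, and two occupied modes for $l_+=l_-$. They concluded that unequal OAM transfer selects a single cavity chirality. Their calculation leaves open whether the selection is complete, where the chirality switches, and whether the effect persists for other pump strengths, waists, and charges.

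In this work we answer these questions through bounds on the energy that hold for arbitrary wave functions. We find that polarization requires a sufficiently stiff condensate and sufficiently similar radial pump profiles. Its breakdown at strong pumping is caused by self-trapping, which reflects the competition between contact repulsion and cavity-mediated attraction known from droplets in multimode cavities [11,12].

Section II defines the model, and Sec. III derives the phase diagram. Section IV restores kinetic energy, light shifts, and spin-dependent collisions. Section V treats general charges, and Sec. VI concludes.

## II. Model and Hamiltonian

Following Ref. [10], we consider $N$ atoms of mass $M$ in a two-dimensional circular box of radius $R$:

$$
\hat{\mathcal H}=\hbar\Delta\sum_\pm \hat a_\pm^\dagger\hat a_\pm+\int d^2r\,\Big[\hat\Psi^\dagger\hat h\hat\Psi+\tfrac12:\!\big(g\hat n^2+g_2\hat S_z^2\big)\!:\Big],
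$$

$$
\hat h=\frac{\mathbf p^2}{2M}+\hbar\begin{pmatrix}M_++\delta/2&\eta_+\hat a_++\eta_-\hat a_-^\dagger\\ \eta_+^*\hat a_+^\dagger+\eta_-^*\hat a_-&M_--\delta/2\end{pmatrix}. \tag{1}
$$

Here $\delta$ is the two-photon detuning, $M_\pm=|\eta_\pm|^2/U_0$ are the pump light shifts, and $\Delta=\Delta_a+U_0N>0$ is the shifted cavity detuning.

We take the dispersive shift $U_0N$ to be spin independent, as in the cavity equations of Ref. [10]. The Hamiltonian displayed there resolves this shift by spin, but that version is unbounded below for the value $\Delta_a<0$ used. As in Ref. [10], we study energy minimizers in the dispersive regime $\kappa\ll\Delta$, where $\kappa$ is the cavity decay rate.

We measure lengths in units of $R$ and write $\langle\cdot\rangle$ for the average over the disk. The Raman couplings are

$$
\eta_\pm=\bar\eta_\pm e_\pm,\qquad e_\pm=f_\pm(r)e^{il_\pm\varphi},\qquad f_\pm\propto r^{|l_\pm|}e^{-r^2/w_0^2},\qquad\langle f_\pm^2\rangle=1 .
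$$

For $q=l_+-l_-\ne0$ the functions $e_\pm$ are orthonormal. The condensate spinor $\psi$ defines

$$
n=|\psi|^2,\qquad S=|\psi_\uparrow|^2-|\psi_\downarrow|^2,\qquad m=2\psi_\uparrow\psi_\downarrow^*,
$$

with $\langle n\rangle=1$ and $S^2+|m|^2=n^2$. Let $\mu_0=gN/(\pi R^2)$. We rescale the cavity amplitudes $\alpha_\pm$ by writing

$$
B=-\frac{\hbar}{\mu_0}(\eta_+\alpha_++\eta_-\alpha_-^*)=\beta_+e_++\beta_-e_- .
$$

The mean-field energy per atom, in units of $\mu_0/2$, becomes

$$
E=E_0+\epsilon^2\langle|\nabla\psi|^2\rangle+\langle Vn+dS+\zeta S^2\rangle, \tag{2}
$$

$$
E_0=\sum_\pm\frac{|\beta_\pm|^2}{\gamma_\pm}+\langle n^2\rangle-2\,\mathrm{Re}\langle B^*m\rangle . \tag{3}
$$

The parameters and potentials are

$$
\gamma_\pm=\frac{\hbar N\bar\eta_\pm^2}{2\Delta\mu_0},\quad \epsilon^2=\frac{\hbar^2}{MR^2\mu_0},\quad b=\frac{4\Delta}{NU_0},\quad\tilde\delta=\frac{\hbar\delta}{\mu_0},\quad \zeta=\frac{g_2}{g},
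$$

$$
V=\tfrac b2(\gamma_+f_+^2+\gamma_-f_-^2),\qquad d=\tilde\delta+\tfrac b2(\gamma_+f_+^2-\gamma_-f_-^2).
$$

The $\gamma_\pm>0$ are proportional to the pump intensities. The scaled photon numbers are $I_\pm=|\beta_\pm|^2/\gamma_\pm=2\hbar\Delta|\alpha_\pm|^2/(N\mu_0)$, and we call a mode *bright* if $I_\pm>0$. Minimizing over the fields gives

$$
\beta_\pm=\gamma_\pm A_\pm,\qquad A_\pm=\langle e_\pm^*m\rangle,\qquad E_0=\langle n^2\rangle-\sum_\pm\gamma_\pm|A_\pm|^2. \tag{4}
$$

A *ground state* is a global minimizer over $\psi$ and $\beta_\pm$. For $\epsilon>0$ we require $\psi$ to vanish on the wall, and a ground state exists for $|\zeta|<1$ by the usual compactness argument.

The functional $E_0$ describes the Thomas-Fermi limit with $\delta=g_2=0$ and no light shifts. The main phase diagram of Ref. [10] has $\delta=g_2=0$, $\epsilon\simeq0.02$, and $b=2$. The value of $b$ can be lowered by compensating the light shifts or by tuning $\Delta\ll NU_0$. With the cavity parameters of Ref. [10], $\Delta=10\kappa$ gives $b=0.1$.

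## III. Results

We call a pair of charges *neighboring* if $l_+\ne l_-$, both are nonzero, and $|l_+|$ and $|l_-|$ differ by at most one. This includes $(1,2)$ and all opposite charges. Define

$$
k_\pm=\frac{1/\gamma_\pm-1}{\langle f_\pm\rangle^2}. \tag{5}
$$

Let $E_{\min}$ be the minimum of $E_0$, and let $E_\pm(\gamma_\pm)$ be its minimum when only the mode $\pm$ is allowed.

**Theorem 1.** *For neighboring charges and any waist $w_0$, the ground states of $E_0$ have the following properties.*

*(i) If $\min(\gamma_+,\gamma_-)\le1$ and $(\gamma_+,\gamma_-)\ne(1,1)$, exactly one mode is bright. It is the mode with the smaller $k_\pm$, or either one if $k_+=k_-$. If the bright mode has $\gamma\le1$, its parameters $\gamma,k,f$ give*

$$
I=\frac{\gamma\langle f\rangle^2}{(1-\gamma+\gamma\langle f\rangle^2)^2},\qquad n=\frac{k+f/\langle f\rangle}{1+k},\qquad E_{\min}=\frac{k}{1+k}. \tag{6}
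$$

*(ii) At $\gamma_+=\gamma_-=1$ one has $E_{\min}=0$, and every ratio $\beta_+:\beta_-$ occurs in a ground state.*

*(iii) For $\gamma_\pm>1$ there are thresholds $\gamma_-^c(\gamma_+)$ and $\gamma_+^c(\gamma_-)$, given by Eq. (14). The mode $\pm$ is dark if $\gamma_\pm<\gamma_\pm^c$, and both modes are bright if both thresholds are exceeded. This two-mode region contains an open neighborhood of the whole curve $E_+(\gamma_+)=E_-(\gamma_-)$ beyond $(1,1)$.*

The chirality therefore switches discontinuously on the line $k_+=k_-$, which ends at $(1,1)$. For $(l_-,l_+)=(1,2)$ and wide beams, $\langle f_-\rangle^2\to8/9$ and $\langle f_+\rangle^2\to3/4$, so the line is

$$
32\,(1/\gamma_+-1)=27\,(1/\gamma_--1).
$$

The chemical potential is $\mu_0E_{\min}$ and changes sign at the end point.

The mechanism is as follows. Two bright modes make $|B|$ beat around the azimuth. The beating lowers the mean of $|B|$, which is what a stiff condensate feels. It raises the maxima of $|B|$, which a self-trapped condensate can exploit. The rest of this section proves Theorem 1.

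*Reduction to the cavity fields.*—For fixed $\beta=(\beta_+,\beta_-)\neq0$, the unique minimizing densities of Eq. (3) are

$$
m=nB/|B|,\qquad n=(|B|-\tau)_+ . \tag{7}
$$

Here $(x)_+=\max(x,0)$, and the real number $\tau$ is fixed by $\langle n\rangle=1$. The resulting energy $\mathcal E(\beta)$ is continuous and grows at infinity, so ground states exist. The choice $n=1$ shows that $\mathcal E$ decreases linearly away from $\beta=0$. Hence at least one mode is bright.

Set $F=\langle|B|\rangle$ and $x_\pm=|\beta_\pm|^2\langle f_\pm\rangle^2$. Since $\langle|B|^2\rangle=|\beta_+|^2+|\beta_-|^2$, completing the square gives

$$
\mathcal E(\beta)=\sum_\pm k_\pm x_\pm+\min_n\langle(n-|B|)^2\rangle\ \ge\ \sum_\pm k_\pm x_\pm+(1-F)^2 . \tag{8}
$$

Equality holds whenever $F\le1$, with $n=|B|+1-F$. A single mode has $F^2=x_\pm$. For two modes, $F$ depends on the mismatch of the radial profiles, which we measure by

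$$
D=\max\big\{\langle P^2/Q\rangle,\langle Q^2/P\rangle\big\}-1,\qquad P=\frac{f_+}{\langle f_+\rangle},\quad Q=\frac{f_-}{\langle f_-\rangle}. \tag{9}
$$

**Lemma 1.** *If $l_+\neq l_-$, $D\le1/3$, and $\beta_+\beta_-\ne0$, then $F^2<x_++x_-$.*

*Proof.* By scaling and rotation we may take $x_+=c^2$ and $x_-=s^2$ with $c,s>0$, $c^2+s^2=1$, and $|B|=|cPe^{iq\varphi}+sQ|$. Put

$$
v=c^2s^2\le\tfrac14,\qquad W=c^2P+s^2Q,\qquad D_c=\langle(P-Q)^2/W\rangle .
$$

Convexity of $1/W$ gives $D_c\le D$. Writing $P=W+s^2(P-Q)$ and $Q=W-c^2(P-Q)$, we find

$$
\langle(c^2P^2+s^2Q^2)/W\rangle=1+vD_c,\qquad\langle PQ/W\rangle=1-vD_c .
$$

Now apply the Cauchy-Schwarz inequality with the weight $W/(1-cs\cos q\varphi)$, whose average is $(1-v)^{-1/2}$:

$$
F^2\le\frac{\langle|B|^2(1-cs\cos q\varphi)/W\rangle}{\sqrt{1-v}}=\frac{1-v+v(1+v)D_c}{\sqrt{1-v}}\le\frac{1-7v/12}{\sqrt{1-v}} .
$$

The last expression is below one for $0<v<24/49$. ∎

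To bound $D$ we use the variable $u=r^2/w_0^2$, in which the area measure is uniform on $[0,w_0^{-2}]$. For a bounded interval $T\subset[0,\infty)$ let $\mathcal M(p)=\int_Tu^{p-1}e^{-u}du$. Then, for $p>1/2$,

$$
\frac{\mathcal M(p-\frac12)\,\mathcal M(p+\frac12)}{\mathcal M(p)^2}\le G(p)\equiv\frac{\Gamma(p-\frac12)\,\Gamma(p+\frac12)}{\Gamma(p)^2}. \tag{10}
$$

This is a case of the classical moment inequality for log-concave functions [13], whose proof is short. Choose $Ae^{-\lambda u}$ on $[0,\infty)$ with the same two moments $\mathcal M(p\pm\frac12)$. The difference $e^{-u}\mathbf 1_T-Ae^{-\lambda u}$ is nonnegative on some interval $(v_1,v_2)$ and nonpositive elsewhere. Integrating it against $u^{p-3/2}(\sqrt u-\sqrt{v_1})(\sqrt{v_2}-\sqrt u)$, which has the same signs, gives $\mathcal M(p)\ge A\Gamma(p)\lambda^{-p}$. Equation (10) follows.

The function $G$ decreases because $(\ln\Gamma)''$ does. We need the values $G(3/2)=4/\pi$ and $G(2)=3\pi/8$.

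For opposite charges $D=0$. For the other neighboring pairs, the two averages in Eq. (9) equal the left side of Eq. (10) with $p=1+|l_\pm|/2\ge3/2$. Therefore

$$
D\le4/\pi-1<1/3\qquad\text{for every waist.} \tag{11}
$$

*Chirality-polarized superradiance.*—Suppose first that $\gamma_\pm<1$, and let $k=\min k_\pm>0$. Equation (8) and Lemma 1 give

$$
\mathcal E\ge k(x_++x_-)+(1-F)^2\ge kF^2+(1-F)^2\ge\frac k{1+k}.
$$

Equality requires a single bright mode with $k_\pm=k$ and $F=1/(1+k)$. That state attains the bound and yields Eq. (6). If $\gamma_+=1>\gamma_-$, Eq. (8) directly forces $x_-=0$ and $F=1$.

Next let $\gamma_+>1\ge\gamma_-$, so that $E_{\min}<0$ by Eq. (8). For a ground state, let $m_+$ be the part of $m$ proportional to $e^{il_+\varphi}$, and set $\nu=\langle|m_+|\rangle\le\langle|m|\rangle=1$. Bessel's inequality gives $\langle n^2\rangle\ge\langle|m_+|^2\rangle+|A_-|^2$. By Eq. (4),

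$$
E_{\min}\ge\langle|m_+|^2\rangle-\gamma_+|A_+|^2\ge\nu^2E_{\min},
$$

where the last step uses the trial state $(n,m)=(|m_+|,m_+)/\nu$. Hence $\nu=1$.

This is equality in the triangle inequality, so $me^{-il_+\varphi}$ has constant phase on the occupied part of almost every circle. By Eq. (7), $\beta_+f_++\beta_-f_-e^{-iq\varphi}$ then has constant phase on an arc, which requires $\beta_-=0$. Exchanging the labels completes part (i).

At $\gamma_\pm=1$, Eq. (8) shows that every $\beta$ with $F=1$ is a minimizer. This proves part (ii).

*Two-mode superradiance.*—Each $E_\pm$ is concave and strictly decreasing by Eq. (4). It vanishes at $\gamma_\pm=1$ and tends to $-\infty$. The curve $E_+=E_-$ therefore runs from $(1,1)$ to infinity.

Fix $\sigma>0$. Ground states have $n=|m|$, so by homogeneity $E_{\min}\ge-\sigma$ holds exactly when

$$
\langle|m|^2\rangle+\sigma\langle|m|\rangle^2\ge\sum_\pm\gamma_\pm|A_\pm|^2\qquad\text{for all }m .
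$$

Restoring the fields, this condition reads

$$
K_\sigma(B)\le\sum_\pm|\beta_\pm|^2/\gamma_\pm\qquad\text{for all }\beta, \tag{12}
$$

where

$$
\begin{aligned}
K_\sigma(B)&=\max_m\big[2\,\mathrm{Re}\langle B^*m\rangle-\langle|m|^2\rangle-\sigma\langle|m|\rangle^2\big]\\
&=\min_{\tau\ge0}\big[\langle(|B|-\tau)_+^2\rangle+\tau^2/\sigma\big].
\end{aligned} \tag{13}
$$

The second form follows from $-\sigma\nu^2\le\tau^2/\sigma-2\tau\nu$ and pointwise maximization. Equality holds at $m=(|B|-\tau)_+B/|B|$ with $\tau=\sigma\langle(|B|-\tau)_+\rangle$.

Applied to one mode, Eq. (12) shows that $E_\pm=-\sigma$ exactly when $1/\gamma_\pm=K_\sigma(e_\pm)$. Since $K_\sigma$ is homogeneous of degree two and depends only on $|\beta_\pm|$, it also shows that $E_{\min}=E_+$ exactly when $\gamma_-\le\gamma_-^c$, where

$$
\gamma_-^c(\gamma_+)=\inf_{t>0}\frac{t^2}{K_\sigma(e_++te_-)-K_\sigma(e_+)},\qquad K_\sigma(e_+)=\frac1{\gamma_+}. \tag{14}
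$$

For $\gamma_-<\gamma_-^c$ every ground state has $A_-=0$, since otherwise its energy at $\gamma_-^c$ would lie below $E_+$. For $\gamma_->\gamma_-^c$ we have $E_{\min}<E_+$, so the mode $-$ is bright. The threshold $\gamma_+^c$ is defined by exchanging the labels.

It remains to show that $E_{\min}<-\sigma$ whenever $E_+=E_-=-\sigma$. Continuity then gives the open neighborhood in part (iii).

Let $(l,f)$ belong to the mode with the smaller $|l|$ (either mode for opposite charges), and let $(\tilde l,\tilde f)$ belong to the other. Let $\tau$ be optimal for $K_\sigma(f)$, and put $T=\{f>\tau\}$ and $\phi=(\tilde l-l)\varphi$. For $B=e^{il\varphi}(f+t\tilde fe^{i\phi})$ use the trial function

$$
m=e^{il\varphi}\big[(f-\tau)_++t\chi\tilde f\cos\phi\big]\exp\!\big[it\chi(\tilde f/f)\sin\phi\big],
$$

where $\chi$ is the indicator of $\{f>\tau'\}$ with $\tau'>\tau$. For small $t$ this leaves $\langle|m|\rangle$ unchanged. Expanding the first line of Eq. (13) and then letting $\tau'\downarrow\tau$ gives

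$$
\liminf_{t\to0}\frac{K_\sigma(B)-K_\sigma(f)}{t^2}\ge J\equiv\Big\langle\mathbf 1_T\,\tilde f^2\Big(1-\frac\tau{2f}\Big)\Big\rangle .
$$

Thus Eq. (12) fails, as required, once we prove the following.

**Lemma 2.** *For neighboring charges, any waist, and any $\sigma>0$, one has $J>K_\sigma(\tilde f)$.*

*Proof.* Write $f=\tau\theta$ and $\tilde f=\tilde\tau\varrho\theta$, where $\tilde\tau>0$ is free. Use $\tilde\tau$ in the second line of Eq. (13), together with $1/\sigma=\langle(\theta-1)_+\rangle$. This bounds $J-K_\sigma(\tilde f)$ from below by a positive multiple of $K_1-K_2$, where

$$
K_1=\int_T\theta\big(2\varrho-1-\tfrac12\varrho^2\big)du,\qquad K_2=\int_{T^c}(\varrho\theta-1)_+^2\,du .
$$

For opposite charges take $\varrho=1$. Then $K_1>0=K_2$.

Otherwise $\theta\propto u^ae^{-u}$ with $a=|l|/2\ge1/2$, $\varrho\propto\sqrt u$, and $T$ is an interval with ends $u_1<u_2$. Let $\Theta=\int_T\theta\,du$, and let $[\cdot]$ denote the average over $T$ with weight $\theta$. Choose $\tilde\tau$ so that $[\varrho]=1/\sqrt2$. Equation (10) with $p=a+3/2\geq2$ gives $[\varrho^2]\le3\pi/16$, and therefore

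$$
K_1\ge\big(\sqrt2-1-\tfrac{3\pi}{32}\big)\Theta>\Theta/9 .
$$

The region $u<u_1$ does not contribute to $K_2$, because $\varrho<1$ and $\theta\le1$ there. If $T$ reaches the wall, we are done.

If it does not, then $\theta(u_1)=\theta(u_2)=1$. The identity $\int_T\theta'du=0$ gives $[1/u]=1/a$, and Jensen's inequality gives $[\sqrt u]\ge\sqrt a$. Hence $\varrho\le\sqrt{u/(2a)}$. Moreover, $\varrho\theta$ decreases for $u\ge2a$, because $2a\ge a+\frac12$. So $K_2=0$ if $u_2\le2a$.

In the remaining case put $Z=\sqrt{u_2/(2a)}=1+z$ with $z>0$. For $u\ge u_2$ we have $\varrho\theta\le Z\exp[-(1-Z^{-2})(u-u_2)]$. Using $(y-1)/y\le z/Z$ for $1\le y\le Z$, we obtain

$$
K_2\le\frac1{1-Z^{-2}}\int_1^Z\frac{(y-1)^2}y\,dy\le\frac{Zz^2}{2(Z+1)}<\frac{z^2}2 .
$$

On $(2a,u_2)\subset T$ we have $\theta\ge e^{(u_2-u)/2}$, and this interval has length $L\ge z(z+2)$. Therefore

$$
\Theta\ge L+\tfrac14L^2\ge2z+2z^2+z^3\ge(2+2\sqrt2)z^2>\tfrac92z^2 ,
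$$

and $K_1>K_2$. ∎

This completes the proof of Theorem 1. In the two-mode phase $|B|^2$ contains a term proportional to $\cos(q\varphi-\varphi_0)$ with arbitrary $\varphi_0$. The density (7) therefore keeps only a $|q|$-fold rotational symmetry. For $(1,2)$ the condensate moves spontaneously off the beam axis.

## IV. Stability of the superradiant phases

We now return to the full Gross-Pitaevskii energy (2), treating first small perturbations and then large light shifts.

**Theorem 2.** *Let the charges be neighboring.*

*(a) As $(\epsilon,b,\tilde\delta,\zeta)\to0$ and the pumps converge to positive values $\gamma_\pm$, every limit point of the ground-state fields $\beta$ is a ground-state field of Theorem 1. In particular, the two-mode phase persists.*

*(b) Let $\zeta=0$, and let the pumps lie in a compact subset of $0<\gamma_\pm<1$. There are constants $c_0,C>0$ such that, for $\epsilon,|b|,|\tilde\delta|\le c_0$, every ground state obeys*

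$$
\max I_\pm\ge1/C,\qquad\min I_\pm\le C\epsilon^2\ln(1/\epsilon). \tag{15}
$$

*For $\epsilon=0$ the minority mode is exactly dark.*

The bound (15) holds uniformly across the switching line and does not grow with $b$ or $\tilde\delta$.

*Proof of (a).* We have $E\ge E_0-o(1)(1+\langle n^2\rangle)$. Also $|A_\pm|\le\max f_\pm$, so $\beta$ and $\langle n^2\rangle$ are bounded on ground states. Smooth spinors vanishing near the wall are dense in $L^4$, where $E_0$ is continuous. Using them as trial states gives $\limsup\min E\le E_{\min}$. Ground states therefore satisfy $\mathcal E(\beta)\le E_0\to E_{\min}$.

*Proof of (b).* Define $h_\beta=(|B|^2+d^2/4)^{1/2}$ and

$$
\Phi(\beta)=\min_n\big[\epsilon^2\langle|\nabla\sqrt n|^2\rangle+\langle n^2+(V-2h_\beta)n\rangle\big].
$$

The inequalities $|\nabla\psi|\ge|\nabla\sqrt n|$ and $dS-2\,\mathrm{Re}(B^*m)\ge-2h_\beta n$ give

$$
E\ge\mathcal E_\epsilon(\beta)\equiv\sum_\pm|\beta_\pm|^2/\gamma_\pm+\Phi(\beta). \tag{16}
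$$

Equality is attainable when $\epsilon=0$.

The gradient term is convex in $n$ [14]. The minimizing density $n'$ for a field $\beta'$ is therefore unique, and any other density costs at least $\langle(n-n')^2\rangle$ more. Completing the square gives

$$
\Phi(\beta)-\Phi(\beta')\ge-2\langle n'\,\delta h\rangle-\langle(\delta h)^2\rangle,\qquad\delta h=h_\beta-h_{\beta'} . \tag{17}
$$

By compactness it suffices to prove Eq. (15) along sequences on which $(\epsilon,b,\tilde\delta)\to0$ and the pumps and ground-state fields converge. By symmetry we may take $\beta_\pm\ge0$. By part (a), after relabeling, $\beta\to(\beta_*,0)$ with $k_+\le k_-$ and $\beta_*^{-1}=(1+k_+)\langle f_+\rangle$. This gives the first bound in Eq. (15).

Suppose $t=\beta_->0$, and take $\beta'=(\beta_+,0)$. The density $n'$ is radial by uniqueness. It is a minimizing sequence for the strongly convex limit functional, so it converges in $L^2$ to $n_*=\beta_*f_++k_+/(1+k_+)$. With an overline denoting the angular average,

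$$
|\delta h|\le tf_-,\qquad0\le\overline{\delta h}\le\frac{t^2f_-^2}{2\beta_+f_+}.
$$

The ratio $f_-^2/f_+$ is bounded for neighboring charges. For each $r>0$ we have $\delta h/t\to f_-\cos q\varphi$ and $\overline{\delta h}/t^2\to f_-^2/(4\beta_*f_+)$. Dominated convergence in Eq. (17), followed by Eq. (11), gives

$$
\begin{aligned}
\liminf\frac{\mathcal E_\epsilon(\beta)-\mathcal E_\epsilon(\beta')}{t^2}&\ge\frac1{\gamma_-}-\frac12-\Big\langle\frac{n_*f_-^2}{2\beta_*f_+}\Big\rangle\\
&=\langle f_-\rangle^2\Big(k_--\frac{k_+}2\langle Q^2/P\rangle\Big)\ge\frac{k_-\langle f_-\rangle^2}3>0 .
\end{aligned} \tag{18}
$$

For $\epsilon=0$ this contradicts minimality, so $t=0$.

For $\epsilon>0$ use the field $\beta'$ with the trial spinor

$$
\psi=\sqrt{n'}\,\big(e^{il_+\varphi}\cos\tfrac\vartheta2,\ \sin\tfrac\vartheta2\big).
$$

Set $\cos\vartheta=-d/(2h_{\beta'})$ for $r\ge\epsilon$, and interpolate $\vartheta$ linearly to $\vartheta(0)=\pi$. Both $r|f_+'|$ and $r|d'|$ are bounded by a multiple of $f_+$, and $h_{\beta'}\geq\beta_+f_+$. The unit spinor therefore has gradient at most $C/\max(r,\epsilon)$.

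The density $n'$ is uniformly bounded. Indeed, at its maximum the Euler-Lagrange equation gives $2n'\le\lambda-V+2h_{\beta'}$, and the multiplier $\lambda=\Phi(\beta')+\langle n'^2\rangle$ is bounded. The spin texture thus costs $O(\epsilon^2\ln(1/\epsilon))$, and the misaligned core costs $O(\epsilon^2)$. With Eq. (16),

$$
\mathcal E_\epsilon(\beta)\le\min E\le\mathcal E_\epsilon(\beta')+C\epsilon^2\ln(1/\epsilon).
$$

Together with Eq. (18), this proves Eq. (15). ∎

The next result includes the uncompensated value $b=2$.

**Theorem 3.** *Let $0\le b\le2$ and $l_\pm\ne0$.*

*(a) If $l_+=-l_-$ and $\epsilon=\tilde\delta=\zeta=0$, exactly one mode is bright for all sufficiently weak pumps.*

*(b) Fix any charges, waist, and $\tilde\delta$, and either $\epsilon>0$ with $|\zeta|<1$ or $\epsilon=\zeta=0$. Let $\gamma_\pm=\Lambda\hat\gamma_\pm$ with fixed $\hat\gamma_\pm>0$. If $b=2$, assume $\hat\gamma_+f_+^2\not\equiv\hat\gamma_-f_-^2$, which is automatic for $|l_+|\neq|l_-|$. Then both $I_+/\Lambda$ and $I_-/\Lambda$ stay bounded away from zero as $\Lambda\to\infty$.*

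*Proof of (a).* Let $\gamma_+\ge\gamma_-$ and $f=f_\pm$. For $\beta=(t,0)$ and $t\to0$, the ratio $(h_\beta-h_0)/t^2$ tends to $f^2/|d|\ge1/\gamma_+$, possibly infinite. Keeping the density fixed, Fatou's lemma shows that $\beta=0$ is not a minimizer.

Suppose both modes are bright, and compare with $\beta'=(\sqrt{|\beta_+|^2+|\beta_-|^2},0)$. This does not raise the photon energy, and $h_{\beta'}^2=\overline{h_\beta^2}$. For weak pumps $V$ and $h_{\beta'}$ are uniformly small, so

$$
n'-h_{\beta'}=1-V/2-\langle h_{\beta'}-V/2\rangle>0 .
$$

The right side of Eq. (17) equals $-2\langle(n'-h_{\beta'})\overline{\delta h}\rangle$. It is positive because $h_\beta$ varies with angle, so $\overline{h_\beta}<h_{\beta'}$. This contradicts minimality.

*Proof of (b).* Put $X_\pm=\hat\gamma_\pm f_\pm^2$. After eliminating the fields, $E=E_{\rm rest}+\Lambda\mathcal L$. Here $E_{\rm rest}\ge-|\tilde\delta|$ does not depend on $\Lambda$, and

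$$
\mathcal L=\langle n\,\ell(r,S/n)\rangle+\sum_\pm\hat\gamma_\pm\Big(\big\langle f_\pm^2|m|^2/n\big\rangle-|A_\pm|^2\Big),
$$

$$
\ell(r,z)=\tfrac b2\big[X_+(1+z)+X_-(1-z)\big]-(X_++X_-)(1-z^2).
$$

Both terms in the sum are nonnegative by the Cauchy-Schwarz inequality. Hence $\mathcal L\ge\ell_0$, the minimum of $\ell$ on $[0,1]\times[-1,1]$. Narrow smooth wave packets bring $\mathcal L$ arbitrarily close to $\ell_0$, so ground states satisfy $\mathcal L\to\ell_0$.

It follows that the distribution of $(r,z)=(r,S/n)$, weighted by $n$, concentrates on the minimizers of $\ell$, and that

$$
I_\pm/\Lambda-\langle nX_\pm(1-z^2)\rangle\to0 . \tag{19}
$$

For $b<2$ the choice $z=0$ shows that $\ell_0<0$. For $b=2$,

$$
\min_z\ell=-\frac{(X_+-X_-)^2}{4(X_++X_-)},
$$

and again $\ell_0<0$. But $\ell\ge0$ whenever $r=0$ or $|z|=1$. Both functions $X_\pm(1-z^2)$ are therefore positive on the compact set of minimizers, and Eq. (19) proves the claim. ∎

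If the minimizing radius $r_*$ is unique, Eq. (19) gives $I_+/I_-\to|\eta_+(r_*)/\eta_-(r_*)|^2$. Part (b) applies to the charges, interactions, and light shifts of Ref. [10]. The single-mode dominance found there over a finite pump range therefore cannot extend to all pump strengths.

## V. Role of quantized OAM transfer

For $l_+=l_-$ the two channels address the same atomic coherence, so $A_+=A_-$. Equation (4) then gives $I_+/I_-=\gamma_+/\gamma_-$ in every superradiant ground state of the full energy. This accounts for the coexistence reported in Ref. [10] and shows that unequal transfer is necessary for polarization. The next result shows that it is not sufficient, even for weak pumps.

**Theorem 4.** *Consider the ground states of $E_0$ for arbitrary $l_+\ne l_-$ and $0<\gamma_\pm<1$.*

*(a) All of them are single-mode, throughout this square, if and only if $F^2<x_++x_-$ whenever $\beta_+\beta_-\ne0$. This holds if $D\le1/3$.*

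*(b) If $D>1$, both modes are bright in a neighborhood of the whole line $k_+=k_-$. This is the case for every waist when $|l_+|\ge2|l_-|+2$.*

*Proof.* Sufficiency in (a) was shown in Sec. III. Conversely, take $k_+=k_-=k$ and a two-mode field with $F^2\ge x_++x_-$, scaled so that $F=1/(1+k)$. Equation (8) is then an equality and gives $\mathcal E\le k/(1+k)=E_\pm$. So a two-mode ground state exists. If $F^2>x_++x_-$, the inequality is strict and every ground state has two bright modes, also for nearby pumps.

For (b), assume $\langle Q^2/P\rangle>2$ and take $|B|=|Pe^{iq\varphi}+tQ|$. The function $(\overline{|B|}-P)/t^2$ is nonnegative and tends to $Q^2/(4P)$. Fatou's lemma gives

$$
\liminf_{t\to0}\frac{F-1}{t^2}\ge\tfrac14\langle Q^2/P\rangle>\tfrac12 .
$$

Hence $F^2>1+t^2=x_++x_-$ for small $t$. Finally, $Q^2/P\propto r^{2|l_-|-|l_+|}$ near the axis, and its average diverges when $|l_+|\ge2|l_-|+2$. ∎

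The pairs $(1,2)$ and $(1,4)$ thus behave oppositely at weak pumping. For $(1,4)$, the atoms in the wide dark core of the higher-order beam are free to scatter into the other cavity mode.

## VI. Conclusions and outlook

We have derived the chirality phase diagram of an LG-pumped condensate in a ring cavity in the Thomas-Fermi limit, for an infinite family of charges and all beam waists. Polarization is complete at weak pumping, and its switching line ends at $N\bar\eta_\pm^2=2\Delta\mu_0/\hbar$. Beyond that point lies a self-trapped two-mode phase with broken rotational symmetry. The end point scales with the contact repulsion, so tuning the scattering length can change the cavity output at fixed pumps.

Several questions remain open. We have not determined the order of the transitions at $\gamma_\pm^c$ or evaluated the constants in Theorem 2. Nor have we resolved how the winding is shared between the spin components, which distinguishes the vortex phases of Ref. [10]. For $(1,2)$ at $b=2$ we prove coexistence at strong pumping, while polarization at moderate pumping still rests on those simulations.

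All of our statements concern mean-field ground states. Photon loss changes the otherwise conserved quantity $N_\uparrow+|\alpha_+|^2-|\alpha_-|^2$ at the rate $-2\kappa(|\alpha_+|^2-|\alpha_-|^2)$, so a polarized state drifts slowly when $\kappa>0$. On shorter times, the two-mode phase for $(1,2)$ would appear as simultaneous output in both directions together with an off-axis condensate.
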